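\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\pair}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Xx}{\mathcal{X}^{0,1}_\Omega(\Mm)}
\newcommand{\Yy}{\mathcal{Y}^{0,1}_\Omega(\Mm)}
\newcommand{\Mm}{\mathfrak{M}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\csor}{\mathbin{\widehat{\otimes}}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\bc}{\mathsf{bc}}
\newcommand{\ce}{\mathsf{ce}}
\newcommand{\id}{\mathsf{id}}
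\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Boundary currents and generic corners]{Boundary currents on product domains and on domains with generic corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Boundary values on domains with corners}
On a smoothly bounded domain, a holomorphic function of polynomial growth has a distribution as its boundary value. This is a classical subject, whose early period is documented in \cite{Mar64}. To decide which distributions arise in this way is a form of the Bochner--Hartogs problem. For domains in $\cx^n$ it was treated by Weinstock \cite{Wei69} for continuous data, and by Straube \cite{Str84} for distributions.

Chakrabarti and Shafikov \cite{CS17} constructed boundary values, in the form of currents, on domains with generic corners in arbitrary complex manifolds. Their main theorem characterizes these currents on a product of smoothly bounded domains by three conditions. Its proof settles the smooth case with the Bochner--Martinelli jump formula, and then proceeds by induction on the number of factors, using Banach-valued holomorphic functions and a tensor product decomposition of the space of functions of polynomial growth.

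Here we give a direct proof, which needs none of these steps. It shows that the third condition follows from the other two, and it applies unchanged to every domain with generic corners. For such domains the problem was posed in \cite[Section~2]{CS15}, where it is asked what must be added to the first two conditions. The answer is that nothing has to be added.

\subsection{Main results}
Let $\Mm$ be a complex manifold of dimension $n$, countable at infinity, and let $r_1,\dots,r_N$ be smooth real functions on $\Mm$. A connected open set
\[ \Omega=\{r_1<0,\dots,r_N<0\}\Subset\Mm \]
is a \emph{domain with generic corners} if at each point $p\in\Mm$ the forms $\dbar r_j(p)$ for which $r_j(p)=0$ are linearly independent. This is the definition of \cite{CS17}, expressed through defining functions. Put $S_j=\{r_j=0\}$, let $\iota_j:S_j\to\Mm$ be the inclusion, and call $F_j=S_j\cap\overline\Omega$ the $j$-th \emph{face}.

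Fix a Riemannian metric on $\Mm$, and set $\delta(z)=\min\{1,\dist(z,\partial\Omega)\}$. The holomorphic functions on $\Omega$ for which $\norm{f}_m=\sup_\Omega\delta^m\abs{f}$ is finite form a Banach space $\Aa^{-m}(\Omega)$. The space of functions of \emph{polynomial growth} is the inductive limit $\Aa^{-\infty}(\Omega)=\bigcup_m\Aa^{-m}(\Omega)$. We write $\Dd^{p,q}(\Mm)$ for the test forms of bidegree $(p,q)$, and $\Dd'_{0,1}(\Mm)$ for the strong dual of $\Dd^{n,n-1}(\Mm)$. On any manifold, $\Dd'_0$ denotes the space of distributions, that is, the strong dual of the test forms of top degree.

An \emph{outward chart} $(U,v)$ consists of a holomorphic coordinate neighborhood $U$ and a constant vector $v\in\cx^n$ such that $dr_j(v)>0$ on $F_j\cap U$ for all $j$. Every point lies in one, since the differentials of those $r_j$ which vanish there are independent. In an outward chart we put $f_\epsilon(z)=f(z-\epsilon v)$. The following result of \cite{CS17} defines the \emph{boundary current} $\bc f$; it will be reproved along the way.

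\begin{thm}\label{thm-existence}
There is a unique continuous linear map $\bc:\Aa^{-\infty}(\Omega)\to\Dd'_{0,1}(\Mm)$ such that, for every outward chart $(U,v)$,
\begin{equation}\label{eq-bc}
\pair{\bc f}{\psi}=\lim_{\epsilon\downarrow0}\int_{\partial\Omega}f_\epsilon\psi,\qquad \psi\in\Dd^{n,n-1}(U).
\end{equation}
\end{thm}

Let $\Xx$ be the topological subspace of $\Dd'_{0,1}(\Mm)$ formed by the currents $\gamma$ with the following two properties.
\begin{enumerate}
\item[(W)] \emph{The Weinstock condition:} $\pair{\gamma}{\psi}=0$ for every $\psi\in\Dd^{n,n-1}(\Mm)$ with $\dbar\psi=0$ on $\overline\Omega$.
\item[(F)] There are \emph{face distributions} $\alpha_j\in\Dd'_0(S_j)$, supported in $F_j$, such that $\gamma=\sum_j((\iota_j)_*\alpha_j)^{0,1}$. In other words,
\begin{equation}\label{eq-faces}
\pair{\gamma}{\psi}=\sum_{j=1}^N\pair{\alpha_j}{\iota_j^*\psi},\qquad\psi\in\Dd^{n,n-1}(\Mm).
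\end{equation}
\end{enumerate}

\begin{thm}\label{thm-generic}
If $\Omega$ is a domain with generic corners and nonempty boundary, then $\bc$ is an isomorphism of topological vector spaces from $\Aa^{-\infty}(\Omega)$ onto $\Xx$.
\end{thm}

A \emph{product domain} is a domain $\Omega=D_1\times\dots\times D_N$ in $\Mm=\Mm_1\times\dots\times\Mm_N$, where each $D_j\Subset\Mm_j$ is smoothly bounded and $\partial\Omega\neq\emptyset$. Taking for $r_j$ a defining function of $D_j$, we see that its corners are generic. In this case \cite{CS17} introduces the subspace $\Yy\subset\Xx$ cut out by a third condition, the \emph{canonicality} of the face distributions, which is recalled in Section~\ref{sec-y}. The second assertion below is the main theorem of that paper, \cite[Theorem~1.4]{CS17}.

\begin{thm}\label{thm-product}
If $\Omega$ is a product domain, then $\Yy=\Xx$. Consequently, $\bc$ is an isomorphism of topological vector spaces from $\Aa^{-\infty}(\Omega)$ onto $\Yy$.
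\end{thm}

\subsection{The method and its sources}
The Weinstock condition produces by duality a distribution $u$, supported in $\overline\Omega$, with $\dbar u=-\gamma$. The difficulty is to show that $\gamma$ is the boundary current of $u|_\Omega$, since $u$ might have an extra part concentrated on the faces or the corners. Our observation is that, under (F), the integration by parts which constructs boundary values also excludes such a part, on all the strata at once (Proposition~\ref{prop-ce}).

This integration by parts is due to Bell \cite{Bel81}, and to Barrett \cite{Bar95} in the presence of corners; see also \cite[Lemma~2.1]{CV13}. It is used for existence in \cite{CS17}. Lemma~\ref{lem-bell} is a version in which the exact term is retained, so that it gives uniqueness as well. The growth estimate by mean values comes from \cite{Bel82}. Its use in this problem, and the appeal to duality and to Malgrange's vanishing theorem, follow the treatment of smooth domains in \cite{CS17}. No result of \cite{CS17} is assumed, and the general theorems that we quote are stated where they are used.

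\section{Canonical extensions and boundary currents}\label{sec-ce}

In this section $\Omega$ is any domain with generic corners; its boundary may be empty. We put $\rho=r_1\cdots r_N$. This function is smooth and vanishes on $\partial\Omega$, so $\abs{\rho}\leq C\delta$ on $\Omega$. The $\Cc^l$-norms of test forms are taken over the whole manifold. The test forms that matter are those in
\[ \Nn(\Omega)=\{\psi\in\Dd^{n,n-1}(\Mm):\ \iota_j^*\psi=0\text{ for }j=1,\dots,N\}, \]
a space which is stable under multiplication by smooth functions.

\subsection{Integration by parts}
A form $\psi$ of degree $2n-1$ satisfies $\iota_k^*\psi=0$ exactly when $dr_k\wedge\psi=0$ at the points of $S_k$. If $T$ is a $(0,1)$ vector field and $\phi$ is a form of top degree, then the contraction $T\ip\phi$ has bidegree $(n,n-1)$, and for every smooth function $g$,
\begin{equation}\label{eq-contract}
\dbar g\wedge(T\ip\phi)=dg\wedge(T\ip\phi)=(Tg)\phi.
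\end{equation}

There are smooth $(0,1)$ vector fields $T_1,\dots,T_N$ on $\Mm$ such that
\begin{equation}\label{eq-fields}
T_jr_k=\delta_{jk}\quad\text{on }S_k,\qquad 1\leq j,k\leq N.
\end{equation}
Indeed, near a point $p$, take the $T_j$ with $r_j(p)=0$ to be dual to the corresponding independent forms $\dbar r_j$, and take the other $T_j$ to be zero. Then \eqref{eq-fields} holds near $p$, and it survives patching by a partition of unity. Since $dr_k\neq0$ on $S_k$, we can write $T_jr_k=\delta_{jk}+h_{jk}r_k$ with $h_{jk}$ smooth on $\Mm$.

\begin{lem}\label{lem-bell}
For each $m\geq0$ there is a linear differential operator $Q_m$, with smooth coefficients, such that every $\phi\in\Dd^{n,n}(\Mm)$ can be written as
\begin{equation}\label{eq-bell}
\phi=\dbar\psi+\rho^mQ_m\phi,\qquad\text{where }\psi\in\Nn(\Omega)\text{ and }\supp\psi\subset\supp\phi.
\end{equation}
\end{lem}

\begin{proof}
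Let $r^a=r_1^{a_1}\cdots r_N^{a_N}$ be a monomial, and fix $j$. By the product rule, $T_j(r_jr^a)=(a_j+1)r^a+hr_jr^a$ with $h$ smooth. Hence \eqref{eq-contract} gives, for any $\phi\in\Dd^{n,n}(\Mm)$,
\[ (a_j+1)\,r^a\phi=\dbar\bigl(r_jr^a\,T_j\ip\phi\bigr)-r_jr^a\bigl(h\phi+\dbar(T_j\ip\phi)\bigr). \]
The form $r_jr^a\,T_j\ip\phi$ belongs to $\Nn(\Omega)$. It vanishes on $S_j$, and for $k\neq j$ we have $dr_k\wedge(T_j\ip\phi)=(T_jr_k)\phi=0$ on $S_k$. Thus, up to an exact term of the required kind, we gain a factor $r_j$ at the price of applying a first order operator to $\phi$. Start from $a=0$ and do this $m$ times for each $j$.
\end{proof}

\subsection{A characterization of the canonical extension}
Let $\Ww(\Omega)$ be the space of those $u\in\Dd'_0(\Mm)$ which are supported in $\overline\Omega$ and satisfy
\[ \pair{u}{\dbar\psi}=0\quad\text{for all }\psi\in\Nn(\Omega). \]

\begin{prop}\label{prop-ce}
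\leavevmode
\begin{enumerate}
\item[(a)] If $u\in\Ww(\Omega)$, then $u|_\Omega\in\Aa^{-\infty}(\Omega)$. More precisely, if $\abs{\pair{u}{\phi}}\leq A\norm{\phi}_{\Cc^l}$ for all $\phi$, then $\norm{u|_\Omega}_{l+2n}\leq C_lA$, with $C_l$ independent of $u$.
\item[(b)] Each $f\in\Aa^{-\infty}(\Omega)$ is the restriction of exactly one element $\ce f$ of $\Ww(\Omega)$. The map $\ce:\Aa^{-\infty}(\Omega)\to\Dd'_0(\Mm)$ is linear and continuous, and in every outward chart $(U,v)$,
\begin{equation}\label{eq-ce}
\pair{\ce f}{\phi}=\lim_{\epsilon\downarrow0}\int_\Omega f_\epsilon\phi,\qquad\phi\in\Dd^{n,n}(U).
\end{equation}
\end{enumerate}
\end{prop}

Formula \eqref{eq-ce} is the defining property of the \emph{canonical extension} in \cite[Theorem~2.4]{CS17}, so our operator $\ce$ is the one considered there.

\begin{proof}
(a) Since $\Dd^{n,n-1}(\Omega)\subset\Nn(\Omega)$, the restriction $f=u|_\Omega$ is $\dbar$-closed, hence holomorphic. Since $u$ has compact support, the assumed estimate holds for some $A$ and $l$. Cover $\overline\Omega$ by finitely many charts. There is a $c>0$ such that each $z\in\Omega$ is the center of a coordinate ball of radius $c\delta(z)$ contained in $\Omega$. Rescaling a fixed radial bump function, we get a radial form $\phi_z$ of integral $1$, supported in this ball, with $\norm{\phi_z}_{\Cc^l}\leq C_l\delta(z)^{-l-2n}$. By the mean value property $f(z)=\pair{u}{\phi_z}$, and (a) follows.

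(b) \emph{Uniqueness.} Suppose that $u\in\Ww(\Omega)$ vanishes on $\Omega$, and let $l$ be its order. A compactly supported distribution of order $l$ annihilates every test form whose derivatives of order at most $l$ vanish on its support \cite[Theorem~2.3.3]{Hor90}. Here $\supp u\subset\{\rho=0\}$, so \eqref{eq-bell} with $m=l+1$ gives
\[ \pair{u}{\phi}=\pair{u}{\dbar\psi}+\pair{u}{\rho^{l+1}Q_{l+1}\phi}=0\quad\text{for all }\phi. \]

\emph{Existence.} If $f\in\Aa^{-m}(\Omega)$, then $\abs{\rho^mf}\leq C\norm{f}_m$. Therefore
\begin{equation}\label{eq-cedef}
\pair{u}{\phi}=\int_\Omega f\rho^mQ_m\phi
\end{equation}
defines a distribution supported in $\overline\Omega$, which depends linearly and continuously on $f\in\Aa^{-m}(\Omega)$.

Let $(U,v)$ be an outward chart and let $K\subset U\cap\overline\Omega$ be compact. Near $K\cap S_j$ the function $r_j$ is strictly increasing in the direction $v$, and on the rest of $K$ it is negative and bounded away from zero. Hence, for all small $\epsilon>0$,
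\[ r_j(z-\epsilon v)<\tfrac12r_j(z)\leq0,\qquad z\in K,\quad 1\leq j\leq N. \]
It follows that $f_\epsilon$ is holomorphic near $K$, and that $\abs{\rho^mf_\epsilon}\leq2^{Nm}\sup_\Omega\abs{\rho^mf}$ on $K$. By Stokes' theorem, for $\psi\in\Dd^{n,n-1}(U)$ and small $\epsilon$,
\begin{equation}\label{eq-stokes}
\int_\Omega f_\epsilon\dbar\psi=\int_{\partial\Omega}f_\epsilon\psi,
\end{equation}
and this is zero when $\psi\in\Nn(\Omega)$. For $\phi\in\Dd^{n,n}(U)$, Lemma~\ref{lem-bell} and dominated convergence now give
\[ \int_\Omega f_\epsilon\phi=\int_\Omega f_\epsilon\rho^mQ_m\phi\longrightarrow\pair{u}{\phi}\qquad(\epsilon\downarrow0), \]
which is \eqref{eq-ce}. Taking $\phi$ supported in $U\cap\Omega$, we see that $u=f$ there. Taking $\phi=\dbar\psi$, with $\psi\in\Nn(\Omega)$ supported in $U$, we get $\pair{u}{\dbar\psi}=0$. A partition of unity then shows that $u|_\Omega=f$ and $u\in\Ww(\Omega)$.

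By uniqueness, $\ce f=u$ does not depend on $m$. Being linear and continuous on each $\Aa^{-m}(\Omega)$, the map $\ce$ is linear and continuous on the inductive limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-existence}}
Put $\bc=-\dbar\circ\ce$, that is,
\begin{equation}\label{eq-bcdef}
\pair{\bc f}{\psi}=\pair{\ce f}{\dbar\psi}.
\end{equation}
This map is linear and continuous, and \eqref{eq-bc} follows from \eqref{eq-ce} and \eqref{eq-stokes}. It is unique because outward charts cover $\Mm$. \qed

\section{Holomorphic extension on domains with generic corners}

From now on $\partial\Omega\neq\emptyset$. Note that (W) forces $\supp\gamma\subset\overline\Omega$.

\subsection{Face distributions}
For a single hypersurface, the next lemma corresponds to \cite[Lemma~4.4]{CS17}.

\begin{lem}\label{lem-faces}
A current $\gamma\in\Dd'_{0,1}(\Mm)$ supported in $\overline\Omega$ satisfies \textup{(F)} if and only if it annihilates $\Nn(\Omega)$.
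\end{lem}

\begin{proof}
Necessity is clear from \eqref{eq-faces}. For the converse, extend each test form $\eta$ of top degree on $S_j$ to a test form $\tilde\eta$ on $\Mm$ with $\iota_j^*\tilde\eta=\eta$. Local coordinates and a partition of unity allow us to do this linearly and continuously. Put
\[ E_j\eta=T_j\ip(dr_j\wedge\tilde\eta)\in\Dd^{n,n-1}(\Mm). \]
By \eqref{eq-contract} and \eqref{eq-fields}, on $S_k$ we have $dr_k\wedge E_j\eta=\delta_{jk}\,dr_j\wedge\tilde\eta$. Hence
\begin{equation}\label{eq-lift}
\iota_j^*E_j\eta=\eta,\qquad\iota_k^*E_j\eta=0\quad(k\neq j).
\end{equation}
Define $\pair{\alpha_j}{\eta}=\pair{\gamma}{E_j\eta}$. For every $\psi$, the form $\psi-\sum_jE_j\iota_j^*\psi$ lies in $\Nn(\Omega)$, which proves \eqref{eq-faces}. If $\supp\eta$ misses $F_j$, choose a smooth $\chi$ equal to $1$ on $\supp\eta$ and to $0$ near $\overline\Omega$. Then $(1-\chi)E_j\eta\in\Nn(\Omega)$, so $\pair{\alpha_j}{\eta}=\pair{\gamma}{\chi E_j\eta}=0$. Thus $\supp\alpha_j\subset F_j$.
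\end{proof}

\subsection{The $\dbar$-equation in top degree}
Let $\Ee^{p,q}$ denote the Fr\'echet space of all smooth $(p,q)$-forms. Malgrange's theorem \cite[p.~236]{Mal57} states that $\dbar:\Ee^{n,n-1}(\Mm')\to\Ee^{n,n}(\Mm')$ is onto for every connected noncompact complex manifold $\Mm'$ of dimension $n$. We use it in the following form, in which the shape of $\partial\Omega$ plays no role.

\begin{lem}\label{lem-solve}
For each $l$ there are $l'$ and $C$ such that, for every $\phi\in\Dd^{n,n}(\Mm)$, there is a $\psi\in\Dd^{n,n-1}(\Mm)$ with $\dbar\psi=\phi$ near $\overline\Omega$ and $\norm{\psi}_{\Cc^l}\leq C\norm{\phi}_{\Cc^{l'}}$.
\end{lem}

\begin{proof}
Near a point of $\partial\Omega$ some $r_j$ takes positive values. So we can delete a point outside $\overline\Omega$ from the component of $\Mm$ containing $\Omega$, and obtain a connected noncompact manifold $\Mm'\supset\overline\Omega$. Fix a test function $\chi$ on $\Mm'$ equal to $1$ near $\overline\Omega$. By Malgrange's theorem and the open mapping theorem, $\dbar$ maps $\{\omega\in\Ee^{n,n-1}(\Mm'):\norm{\chi\omega}_{\Cc^l}<1\}$ onto a neighborhood of zero. For suitable $l'$ and $C$, this neighborhood contains $\phi|_{\Mm'}$ whenever $\norm{\phi}_{\Cc^{l'}}\leq1/C$. Take $\psi=\chi\omega$ for such $\phi$, and rescale in general.
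\end{proof}

\subsection{Proof of Theorem~\ref{thm-generic}}
Let $f\in\Aa^{-\infty}(\Omega)$. The current $\bc f$ satisfies (W) by \eqref{eq-bcdef} and \eqref{eq-cedef}, since $Q_m$ is a differential operator. It annihilates $\Nn(\Omega)$ because $\ce f\in\Ww(\Omega)$, so it satisfies (F) by Lemma~\ref{lem-faces}. Thus $\bc$ maps continuously into $\Xx$. If $\bc f=0$, then for $\phi$ and $\psi$ as in Lemma~\ref{lem-solve} we have $\pair{\ce f}{\phi}=\pair{\bc f}{\psi}=0$. Hence $f=0$, and $\bc$ is injective.

Now let $\gamma\in\Xx$. Having compact support, it satisfies an estimate
\begin{equation}\label{eq-order}
\abs{\pair{\gamma}{\psi}}\leq A\norm{\psi}_{\Cc^l}.
\end{equation}
For $\phi\in\Dd^{n,n}(\Mm)$, define
\[ \pair{u}{\phi}=\pair{\gamma}{\psi},\quad\text{where $\psi$ is any test form with $\dbar\psi=\phi$ on $\overline\Omega$.} \]
Such a $\psi$ exists by Lemma~\ref{lem-solve}, and its choice is immaterial by (W). The same lemma gives $\abs{\pair{u}{\phi}}\leq CA\norm{\phi}_{\Cc^{l'}}$. So $u$ is a distribution, evidently supported in $\overline\Omega$, and $\pair{u}{\dbar\psi}=\pair{\gamma}{\psi}$ for all $\psi$. By (F), this is zero for $\psi\in\Nn(\Omega)$, which means that $u\in\Ww(\Omega)$. Proposition~\ref{prop-ce} now shows that $f=u|_\Omega$ has polynomial growth and that $u=\ce f$. Therefore $\gamma=\bc f$. Part (a) of that proposition also gives
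\begin{equation}\label{eq-inverse}
\norm{\bc^{-1}\gamma}_{l'+2n}\leq C'A,
\end{equation}
where $l'$ and $C'$ do not depend on $\gamma$ or $A$ once $l$ is fixed.

It remains to prove that $\bc^{-1}$ is continuous. By Lemma~\ref{lem-faces}, the space $\Xx$ is the annihilator of a set of test forms, so it is closed. Its elements are supported in $\overline\Omega$, so multiplication by a cutoff function identifies it topologically with a closed subspace of the strong dual of $\Ee^{n,n-1}(\Mm)$. This dual is a DFS space, i.e., the strong dual of a Fr\'echet--Schwartz space. A closed subspace of a DFS space is again a DFS space, and in particular an inductive limit of Banach spaces \cite[Theorem~$7'$]{Kom67}. It is thus enough to check that $\bc^{-1}$ maps bounded sets to bounded sets. On a bounded set, \eqref{eq-order} holds with fixed $A$ and $l$ by the Banach--Steinhaus theorem, and then \eqref{eq-inverse} applies. \qed

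\section{Product domains}

\subsection{The canonicality condition}\label{sec-y}
Let $\Omega$ be a product domain, and denote by $\widehat D_k\Subset\widehat\Mm_k$ the product of all the factors except the $k$-th. After reordering the factors, $S_k=\partial D_k\times\widehat\Mm_k$. Let $\ce_{\widehat k}$ be the canonical extension operator of $\widehat D_k$. According to \cite{CS17}, a current $\gamma\in\Xx$ belongs to $\Yy$ if, for each $k$, the restriction $\alpha_k|_{\partial D_k\times\widehat D_k}$ lies in $\Dd'_0(\partial D_k)\csor\Aa^{-\infty}(\widehat D_k)$ and
\begin{equation}\label{eq-canon}
(\id\csor\ce_{\widehat k})\bigl(\alpha_k|_{\partial D_k\times\widehat D_k}\bigr)=\alpha_k.
\end{equation}
For $N=1$ the condition is empty, so we assume $N\geq2$.

The condition can be checked on slices. For a smooth form $\eta$ of top degree on $\partial D_k$, define $\alpha_k^\eta\in\Dd'_0(\widehat\Mm_k)$ by $\pair{\alpha_k^\eta}{\phi}=\pair{\alpha_k}{\eta\wedge\phi}$, where forms on the factors are pulled back to the product. If $B$ is a Banach space, the kernel theorem \cite[Proposition~50.5]{Tre67} identifies $\Dd'_0(\partial D_k)\csor B$ with the space of continuous linear maps from such forms $\eta$ into $B$. For $B=\Aa^{-m}(\widehat D_k)$, the operator $\id\csor\ce_{\widehat k}$ then becomes composition with $\ce_{\widehat k}$. Thus canonicality holds provided that, for each $k$,
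\begin{enumerate}
\item[(i)] the map $\eta\mapsto\alpha_k^\eta|_{\widehat D_k}$ is continuous into some $\Aa^{-m}(\widehat D_k)$, and
\item[(ii)] $\alpha_k^\eta=\ce_{\widehat k}\bigl(\alpha_k^\eta|_{\widehat D_k}\bigr)$ for every $\eta$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm-product}}
Let $\gamma\in\Xx$, and fix $k$ and $\eta$. We claim that $\alpha_k^\eta\in\Ww(\widehat D_k)$. Its support lies in the closure of $\widehat D_k$, since $\supp\alpha_k\subset F_k$. Let $\psi\in\Nn(\widehat D_k)$. By \eqref{eq-lift}, applied to $D_k$, there is a test form $\theta$ of bidegree $(n_k,n_k-1)$ on $\Mm_k$, where $n_k=\dim_\cx\Mm_k$, whose pullback to $\partial D_k$ is $\eta$. Then
\[ \pair{\alpha_k^\eta}{\dbar\psi}=\pair{\gamma}{\theta\wedge\dbar\psi}=\pair{\gamma}{\dbar\theta\wedge\psi}=0. \]
The first equality is \eqref{eq-faces}: the form $\dbar\psi$ has top degree on $\widehat\Mm_k$, so $\theta\wedge\dbar\psi$ pulls back to zero on $S_j$ for $j\neq k$. The second is (W), applied to the closed form $\dbar(\theta\wedge\psi)=\dbar\theta\wedge\psi-\theta\wedge\dbar\psi$. The third is \eqref{eq-faces} again: $\dbar\theta\wedge\psi$ pulls back to zero on $S_k$ for reasons of degree, and on the other $S_j$ by the choice of $\psi$. This proves the claim.

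As $\alpha_k$ has compact support, $\abs{\pair{\alpha_k^\eta}{\phi}}\leq C\norm{\eta}_{\Cc^l}\norm{\phi}_{\Cc^l}$ for some $C$ and $l$. Parts (a) and (b) of Proposition~\ref{prop-ce}, applied to $\widehat D_k$, now give (i) and (ii) respectively. Hence $\Yy=\Xx$, and Theorem~\ref{thm-generic} completes the proof. \qed

\end{document}
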